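# MINIMAX HETEROGENEITY TESTING FOR ANY NUMBER OF SUB-POPULATIONS

Claude

*Autonomous unpublished manuscript*

Suppose that $s$ sub-populations of size $n$ follow a nonparametric varying-coefficient model, and we wish to test whether their coefficient functions coincide. The existing theory confines $s$ between two functions of $n$ and gives no lower bound for this problem. We determine the minimax separation radius up to constants for every bounded kernel, every $s\ge2$ and every $n\ge1$, apart from one non-identifiable case. The squared radius is the value of a convex program over covariance kernels. For Mercer kernels and $s\to\infty$, at any speed relative to $n$, the associated test has a normal null limit and attains the exact minimax constant under Gaussian noise. For Sobolev smoothness $m$ and a regressor of non-constant magnitude, the squared radius has order $(n^2s)^{-2m/(4m+1)}\wedge(ns)^{-1/2}$. Thus smoothness ceases to matter once $s$ exceeds $n^{4m-1}$.

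*MSC subject classifications:* Primary 62G10, 62C20; secondary 62G08.

## 1. Introduction.

Before data from many sources are pooled, one should check that the sources obey the same model. Lu, Cheng and Liu (2016) formalized this task through the model

$$Y=g(X)+Z\beta_j(X)+\epsilon,\qquad j=1,\dots,s,\tag{1.1}$$

where each sub-population contributes $n$ observations and $g,\beta_1,\dots,\beta_s$ lie in a reproducing kernel Hilbert space (RKHS). Their central problem is the simultaneous test of

$$H_0:\ \beta_1=\cdots=\beta_s,\tag{1.2}$$

and they ask how many sub-populations can be tested with a guarantee such as minimax optimality.

Their Theorems 4.1 and 4.2 give a null limit and a separation rate for a penalized likelihood ratio statistic. These results assume bounded eigenfunctions, an entropy condition and sub-Gaussian noise, and their best rates restrict $s$ from both sides. For eigenvalues of order $k^{-2m}$ the range is $s\asymp n^d$ with
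$$(2m+1)^{-1}<d<(8m^2+4m)/(12m^2-2m+1),$$
that is, $1/5<d<8/9$ for cubic splines.

We show that no restriction on $s$ is needed. Heterogeneity is measured by
$$\rho^2(\beta)=\frac1s\sum_{j=1}^s\|\beta_j-\bar\beta\|_2^2,\qquad \bar\beta=\frac1s\sum_{j=1}^s\beta_j.$$
Our results are as follows.

(a) **Minimax rate.** For every bounded kernel, the smallest detectable $\rho^2$ equals, up to constants, the value of the convex program (3.3). This is a finite-sample statement (Theorem 4.2).

(b) **Null limit and exact constant.** Let $s\to\infty$ with $n$ arbitrary, possibly bounded. Our statistic is asymptotically normal under $H_0$ (Theorem 4.1). For Gaussian noise, the same program gives the minimax radius up to a factor $1+o(1)$ (Theorem 4.3).

(c) **Phase transition.** Heterogeneity correlates the residuals within a sub-population, and it also makes their variance depend on the covariates. In the standard examples the second effect dominates once the effective dimension exceeds $n$, and the rate becomes $(ns)^{-1/2}$. One observation per sub-population then suffices for consistency.

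Our lower bound also corrects one of the rates displayed by Lu et al. (2016); see Remark 4.6.

Several lines of work are related. Zhao, Cheng and Liu (2016) test heterogeneity of parametric components. Wang, Fang, Lian and Liang (2019) obtain null limits for spline analogues of the statistic of Lu et al., with $s$ bounded by a power of $n$. Shang and Cheng (2017) and Liu, Shang and Cheng (2018) study how many machines can be used on homogeneous data. Zhan and Hart (2014) and Kim (2021) compare a large number of distributions.

The closest minimax results concern many-channel Gaussian white noise with a simple null (Ingster and Lepski, 2003; Gayraud and Ingster, 2012; Kotekal and Gao, 2023). Building on Baraud (2002), Kotekal and Gao find a dense-case rate which in our normalization is
$$\max_{D\ge1}\big\{\mu_D\wedge\sqrt D/(n\sqrt s)\big\},\tag{1.3}$$
where the $\mu_D$ are the kernel eigenvalues. The regression problem has a different answer. With bounded eigenfunctions and non-constant $|Z|$, the maximum must be restricted to $D\le n$ (Corollary 4.4). For general kernels, the eigenvalues do not determine the rate (Section 5.2).

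We use some classical ideas. Obtaining both a test and a prior from one extremal problem goes back to Ermakov (1990) and Ingster; see Ingster and Suslina (2003), and Ingster and Sapatinas (2009) for regression. Our statistic is a variance-component score (Lin, 1997), whose diagonal part is of the type of Breusch and Pagan (1979). A variance effect likewise produces an elbow in high-dimensional linear regression (Ingster, Tsybakov and Verzelen, 2010). The new ingredients are a program that combines both effects, a nuisance estimator that is accurate enough for every bounded kernel, and a likelihood expansion that is uniform in $n$.

Our test is tuned using the law of $(X,Z)$, the radii of the function class and a reference noise level. We do not study adaptation to these quantities. The functions $g,\beta_j$ and the noise law, including its variance, are unknown.

Section 2 collects background. Section 3 gives the assumptions, the convex program and the nuisance estimator. Section 4 contains the testing theory and Section 5 two examples. Proofs are in the appendices.

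**Notations:** Put $N=ns$. Let $\mathbb P$ be the law of $X$ and $\mathbb P_U$ that of $U=(X,Z)$. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ for the norm and inner product of $L^2(\mathbb P)$ or $L^2(\mathbb P\otimes\mathbb P)$, and $\|\cdot\|_F$ for the Frobenius norm. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Constants in $\lesssim$, $\asymp$ and $O_P$ may depend on the law of $Z$ and on the quantities $c_b,c_\epsilon,B,\sigma,u,\alpha,\gamma$ introduced below. Except in statements about particular kernel families, they depend on nothing else. In particular, $O_P$ bounds hold uniformly in $n$, $s$ and the unknown parameters.

## 2. Background.

### 2.1. Reproducing Kernel Hilbert Space.

Let $\mathcal H$ be a separable RKHS on a measurable space $\mathcal X$, with a measurable kernel $K$ satisfying $\sup_xK(x,x)\le c_b$. Its integral operator on $L^2(\mathbb P)$ has eigenvalues $\mu_1\ge\mu_2\ge\dots\ge0$, padded with zeros if necessary, and $\sum_k\mu_k\le c_b$. The positive eigenvalues have $L^2$-orthonormal eigenfunctions $\phi_k\in\mathcal H$ with $\|\phi_k\|_{\mathcal H}^2=1/\mu_k$. Every $f\in\mathcal H$ satisfies

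$$\|f\|_2^2=\sum_k\langle f,\phi_k\rangle_2^2,\qquad\sum_k\langle f,\phi_k\rangle_2^2/\mu_k\le\|f\|_{\mathcal H}^2.\tag{2.1}$$

For $\lambda>0$, let $\kappa(\lambda)\le c_b$ be the smallest constant such that

$$\|f\|_{\sup}^2\le\kappa(\lambda)\big(\|f\|_{\mathcal H}^2+\lambda^{-1}\|f\|_2^2\big)\quad\text{for all }f\in\mathcal H.\tag{2.2}$$

### 2.2. Product Hilbert Space.

Let $Z$ be bounded and independent of $X$. Let $\mathcal H^2$ be the space of functions $f(x,z)=g(x)+z\beta(x)$ on $\mathcal X\times\operatorname{supp}Z$ with $g,\beta\in\mathcal H$. Its squared norm is the minimum of $\|g\|_{\mathcal H}^2+\|\beta\|_{\mathcal H}^2$ over such representations. We also use the equivalent norm
$$\|f\|_\lambda^2=\|f\|_{\mathcal H^2}^2+\lambda^{-1}\int f^2\,d\mathbb P_U.$$

**Proposition 2.1.** There are $K^\lambda_{(x,z)}\in\mathcal H^2$ such that $f(x,z)=\langle f,K^\lambda_{(x,z)}\rangle_\lambda$ for all $f\in\mathcal H^2$, and $\sup_{x,z}\|K^\lambda_{(x,z)}\|_\lambda^2\lesssim\kappa(\lambda)$.

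### 2.3. Covariance Kernels.

For $R>0$, let $\mathcal C$ be the convex set of kernels
$$C(x,x')=\sum_kf_k(x)f_k(x')\quad\text{with}\quad\sum_k\|f_k\|_{\mathcal H}^2\le R^2.$$
We abbreviate this as $C=\sum_kf_k\otimes f_k$, and also regard $C$ as an integral operator on $L^2(\mathbb P)$. Put
$$v_C(x)=C(x,x),\qquad\bar v_C=\sup_xv_C(x),\qquad\operatorname{tr}C=\mathbb Ev_C(X).$$
The largest trace in $\mathcal C$ is $R^2\mu_1$. Summing (2.2) over $k$ gives the second of the bounds

$$\bar v_C\le c_bR^2,\qquad\bar v_C\le\kappa(\lambda)(R^2+\lambda^{-1}\operatorname{tr}C).\tag{2.3}$$

## 3. Least Favorable Kernel and Nuisance Estimation.

We observe $(Y_i,X_i,Z_i)$, $i\in I_j$, from (1.1), where $I_1,\dots,I_s$ are disjoint sets of size $n$. The triples $(X_i,Z_i,\epsilon_i)$ are i.i.d., and $j(i)$ denotes the sub-population of observation $i$.

### 3.1. Model Assumptions.

Write $\sigma_z^2=\mathbb EZ^2$, $\nu_z=\operatorname{Var}(Z^2)$, $\tau^2=\mathbb E\epsilon^2$ and $\nu=\operatorname{Var}(\epsilon^2)$.

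**Assumption 3.1** (Covariate and Noise). The variables $X,Z,\epsilon$ are mutually independent, $Z$ is bounded and $\sigma_z>0$. If $n=1$, then $\nu_z>0$. The law of $\epsilon$ is an unknown member of a class $\mathcal E$. Every law in $\mathcal E$ has $\mathbb E\epsilon=0$ and $\mathbb E\epsilon^4\le c_\epsilon$. For a given $\sigma>0$, the class contains $N(0,\tau^2)$ whenever $\sigma^2/2\le\tau^2\le\sigma^2$.

We do not need $\mathbb EZ=0$. Hence $Z\equiv1$, the classical comparison of $s$ regression curves, is covered when $n\ge2$. The excluded case is not identifiable in general: if $n=1$ and $|Z|=1$, constants $\beta_j=\pm b$ with random signs have the same effect as a change of the noise law.

**Assumption 3.2** (Kernel and Parameters). The kernel is as in Section 2.1, with $\mu_1>0$. For given $0<R\le B$,
$$\|g\|_{\mathcal H}\le B,\qquad\max_j\|\beta_j\|_{\mathcal H}\le B,\qquad\frac1s\sum_j\|\beta_j-\bar\beta\|_{\mathcal H}^2\le R^2.$$

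The last constraint is automatic when $R=B$. The next assumption is used only for limit theorems.

**Assumption 3.3** (Asymptotics). We let $s\to\infty$ and let $n=n_s$ be any sequence. The kernel, $\mathbb P_U$, $\mathcal E$, $B$ and $R$ are fixed, and $\kappa(\lambda)\to0$ as $\lambda\to0$. Every law in $\mathcal E$ has $\mathbb E\epsilon^8\le c_\epsilon$ and $\nu\ge1/c_\epsilon$.

When the Mercer expansion holds pointwise, Cauchy–Schwarz gives $\kappa(\lambda)\le\sup_x\sum_k(\lambda\wedge\mu_k)\phi_k(x)^2$. So $\kappa(\lambda)\to0$ if the eigenfunctions are uniformly bounded, as in Lu et al. (2016). By the uniform convergence in Mercer's theorem, it also holds for every continuous kernel on a compact metric space on which $\mathbb P$ has full support.

### 3.2. The Convex Program.

For $C,C'\in\mathcal C$, put $w_C(x,z)=z^2v_C(x)-\sigma_z^2\operatorname{tr}C$ and

$$\mathcal I(C,C')=\frac{sn(n-1)\sigma_z^4\langle C,C'\rangle_2+N\,\mathbb E[w_C(U)w_{C'}(U)]}{2\sigma^4}.\tag{3.1}$$

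Write $\mathcal I(C)=\mathcal I(C,C)$. The first term measures correlation within sub-populations and the second measures heteroscedasticity. We have $\mathbb Ew_C(U)=0$, and conditioning on $X$ gives

$$\mathbb Ew_C(U)^2\ge\nu_z\,\mathbb Ev_C(X)^2\ge\nu_z(\operatorname{tr}C)^2.\tag{3.2}$$

For $u>0$, define

$$t(u)=\max\{\operatorname{tr}C:\ C\in\mathcal C,\ \mathcal I(C)\le u^2\}.\tag{3.3}$$

The program is linked to the testing problem through
$$C_\beta=\frac1s\sum_j\delta_j\otimes\delta_j,\qquad\delta_j=\beta_j-\bar\beta.$$
This kernel belongs to $\mathcal C$ and has trace $\rho^2(\beta)$.

**Proposition 3.4.** Under Assumptions 3.1 and 3.2, the maximum in (3.3) is attained at some $C_u$, and $0<t(u)\lesssim(n^2s)^{-1/3}$. If $t(u)<R^2\mu_1$, then $\mathcal I(C_u)=u^2$ and

$$\mathcal I(C_u,C)\ge u^2\,\frac{\operatorname{tr}C}{t(u)}\quad\text{for all }C\in\mathcal C\text{ with }\operatorname{tr}C\ge t(u).\tag{3.4}$$

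### 3.3. Weighted Nuisance Estimation.

We never estimate an individual $\beta_j$, which is why $n$ may stay bounded. The only nuisance function is $f_0=g+z\bar\beta$. Put $w=w_{C_u}$ and $\omega=|w|+N^{-1/2}$. Let $\widehat f$ be the minimum-norm solution of

$$\min_{\|f\|_{\mathcal H^2}\le\sqrt2B}\Big\{N\int\omega f^2\,d\mathbb P_U-2\sum_{i=1}^N\omega(U_i)Y_if(U_i)\Big\}.\tag{3.5}$$

The weight $\omega$ makes $\widehat f$ accurate where the test is sensitive to it.

**Proposition 3.5.** Let $\lambda=N^{-1/2}$, $\kappa_N=\kappa(\lambda)$ and $h=f_0-\widehat f$. Under Assumptions 3.1 and 3.2, whether or not $H_0$ holds,
$$\|h\|_\lambda=O_P(1),\qquad\|h\|_{\sup}=O_P(\sqrt{\kappa_N}),\qquad N\int\omega h^2\,d\mathbb P_U=O_P(\sqrt{\kappa_N}).$$

## 4. Minimax Testing Theory.

### 4.1. Heterogeneity Testing.

Let $e_i=Y_i-\widehat f(U_i)$, $\widehat\tau^2=N^{-1}\sum_ie_i^2$ and $\widehat\nu=N^{-1}\sum_i(e_i^2-\widehat\tau^2)^2$. For $i\ne l$, put
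$$\pi_{il}=\begin{cases}(s-1)/s,&j(i)=j(l),\\-(n-1)/N,&j(i)\ne j(l).\end{cases}$$
The test statistic and its variance estimate are

$$T=\frac1{2\sigma^4}\Big\{\sum_{i\ne l}\pi_{il}Z_iZ_lC_u(X_i,X_l)e_ie_l+\sum_iw(U_i)(e_i^2-\widehat\tau^2)\Big\},\tag{4.1}$$

$$\widehat V=\frac1{4\sigma^8}\Big\{2\widehat\tau^4sn(n-1)\sigma_z^4\|C_u\|_2^2+\widehat\nu N\,\mathbb Ew(U)^2\Big\}.\tag{4.2}$$

Both steps can be distributed. The criterion (3.5) depends on the data through a sum over sub-populations. If $C_u=\sum_kf_k\otimes f_k$, then (4.1) needs from the $j$-th sub-population only the vector $\big(\sum_{i\in I_j}Z_ie_if_k(X_i)\big)_k$ and a few scalar sums.

We begin with the null limit.

**Theorem 4.1.** Suppose that Assumptions 3.1–3.3 hold, and fix $u>0$. Then $T/\widehat V^{1/2}\rightsquigarrow N(0,1)$, uniformly over all parameters satisfying $H_0$ and all noise laws in $\mathcal E$.

We next turn to power. Fix $\alpha,\gamma>0$ with $\alpha+\gamma<1$. The squared minimax separation radius $\eta_{n,s}^2$ is the infimum of all $t\ge0$ for which some test rejects with probability at most $\alpha$ under $H_0$, and at least $1-\gamma$ whenever $\rho^2(\beta)>t$. Both requirements apply to all parameters in Assumption 3.2 and all noise laws in $\mathcal E$.

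**Theorem 4.2.** Under Assumptions 3.1 and 3.2, for all $n\ge1$ and $s\ge2$,
$$\eta_{n,s}^2\asymp t(1).$$
The constants do not depend on $n$, $s$, $R$ or $\mathbb P$, and they depend on the kernel only through $c_b$. The upper bound is attained by rejecting when $T$, computed with $u=1$, exceeds a constant.

**Theorem 4.3.** Suppose that Assumptions 3.1–3.3 hold and that every law in $\mathcal E$ has $\tau^2\le\sigma^2$ and $\nu\le2\sigma^4$. This includes the class $\mathcal E=\{N(0,\tau^2):\sigma^2/2\le\tau^2\le\sigma^2\}$. Then
$$\eta_{n,s}^2=(1+o(1))\,t(z_\alpha+z_\gamma).$$
With $u=z_\alpha+z_\gamma$, the test $T>z_\alpha\widehat V^{1/2}$ has size $\alpha+o(1)$ and power at least $1-\gamma-o(1)$, uniformly over $\rho^2(\beta)\ge t(u)$.

### 4.2. Explicit Separation Rates.

Under a moment condition on the eigenfunctions, (3.3) can be evaluated up to constants.

**Corollary 4.4.** Suppose that Assumptions 3.1 and 3.2 hold, that $\nu_z>0$, and that $\sup_k\mathbb E\phi_k(X)^4\le c_\phi$. Then, with constants depending also on $c_\phi$,

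$$\eta_{n,s}^2\asymp\max_{1\le D\le n}\Big\{R^2\mu_D\wedge\frac{\sqrt D}{n\sqrt s}\Big\}.\tag{4.3}$$

For fixed $R$, this gives the following rates for all $n\ge1$ and $s\ge2$.

- **Finite rank kernel (rank $r$):** $\eta_{n,s}^2\asymp\sqrt{r\wedge n}\big/(n\sqrt s)$, provided that $R^2\mu_r$ is at least this large.
- **Exponentially decaying kernel ($\mu_k\asymp e^{-ck^p}$):** $\eta_{n,s}^2\asymp\sqrt{(\log N)^{1/p}\wedge n}\big/(n\sqrt s)$.
- **Polynomially decaying kernel ($\mu_k\asymp k^{-2m}$, $m>1/2$):**
$$\eta_{n,s}^2\asymp\begin{cases}(n^2s)^{-2m/(4m+1)},&s\le n^{4m-1},\\(ns)^{-1/2},&s\ge n^{4m-1}.\end{cases}$$

**Remark 4.5.** The pairwise test is the case $s=2$. For polynomial decay, the radius $n^{-2m/(4m+1)}$ is therefore attained from the two samples alone. The lower bound on $s$ that Lu et al. (2016) call the "blessing of aggregation" is thus not intrinsic to the problem. Our lower bounds all take $g=0$, so knowing $g$ would improve neither the rate nor the constant.

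**Remark 4.6.** Lu et al. (2016) measure separation by $\Delta_s^*=\sum_j\|\beta_j-\beta_{j+1}\|^2$ in a penalized norm, so their squared rates correspond to $s\eta_{n,s}^2$. On their ranges of $s$, their finite-rank and exponential rates agree with ours.

For polynomial decay they display the squared rate $(s/n^2)^{2m/(4m+1)}$, which is smaller than ours by the factor $s^{1/(4m+1)}$. No test attains it over the class in their Theorem 4.2, where each difference $\beta_j-\beta_{j+1}$ separately lies in a fixed ball; see Appendix C.4. The discrepancy disappears if the bias term $\lambda_2$ in their (4.6) is replaced by $s\lambda_2$. By (4.3), their expression is the minimax rate for the smaller class with $R^2\asymp1/s$, when $s\le n^2$.

## 5. Examples.

### 5.1. Smoothing Spline Regression.

Let $X$ be uniform on $[0,1]$. Let $\mathcal H$ be the periodic Sobolev space of integer order $m\ge1$, with squared norm $(\int f)^2+\int(f^{(m)})^2$. The eigenfunctions are trigonometric and $\mu_k\sim(\pi k)^{-2m}$.

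Given $C\in\mathcal C$, average the numbers $\langle\phi_k,C\phi_k\rangle_2$ over each sine–cosine pair and call the results $\theta_k$. The kernel $\sum_k\theta_k\phi_k\otimes\phi_k$ lies in $\mathcal C$, has the same trace as $C$, and has no larger $L^2$ norm. Its diagonal is constant, so it attains equality in (3.2). Hence $t(u)$ is the largest $t$ with
$$sn(n-1)\sigma_z^4\Psi(t)+N\nu_zt^2\le2\sigma^4u^2,$$
where
$$\Psi(t)=\min\Big\{\sum_k\theta_k^2:\ \theta_k\ge0,\ \sum_k\theta_k=t,\ \sum_k\theta_k/\mu_k\le R^2\Big\}.$$

This is the extremal problem of Ermakov (1990). By the Kuhn–Tucker conditions, it is solved by $\theta_k=\theta\,(1-(\pi D)^{-2m}/\mu_k)_+$, with $\theta$ and $D$ chosen to make both constraints tight. As $D\to\infty$, Riemann sums give
$$t\sim\frac{2m\,\theta D}{2m+1},\qquad R^2\sim\frac{t\,(\pi D)^{2m}}{4m+1},\qquad\Psi(t)\sim\frac{2(2m+1)}{4m+1}\,\frac{t^2}D.$$
Under the conditions of Theorem 4.3, $\eta_{n,s}^2$ is therefore asymptotic to the positive root $t$ of

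$$\frac{\pi(2m+1)}{(4m+1)^{1+1/(2m)}}\,\frac{sn(n-1)\sigma_z^4}{R^{1/m}}\,t^{2+1/(2m)}+\frac{N\nu_z}2\,t^2=\sigma^4(z_\alpha+z_\gamma)^2.\tag{5.1}$$

Suppose that $\nu_z>0$. The first term dominates when $s=o(n^{4m-1})$, and both terms contribute when $s\asymp n^{4m-1}$. When $s/n^{4m-1}\to\infty$,
$$\eta_{n,s}^2\sim\sigma^2(z_\alpha+z_\gamma)\sqrt{2/(N\nu_z)},$$
which involves neither $m$ nor $R$. If instead $|Z|$ is constant, the second term vanishes and there is no transition.

### 5.2. A Categorical Covariate.

Let $\mathcal X=\{1,2,\dots\}$, $K(x,x')=\mathbb 1\{x=x'\}$ and $\mathbb P(X=k)=\mu_k\asymp k^{-2m}$, with $m>1/2$. The eigenvalues are the $\mu_k$, and $\phi_k=\mu_k^{-1/2}\mathbb 1_{\{k\}}$. Suppose that $\nu_z>0$, $R$ is fixed, $n\ge2$ and $s\ge n^{1/(2m)}$. Put $D=\lceil n^{1/(2m)}\rceil$.

If $\mathcal I(C)\le1$, then Cauchy–Schwarz and (3.2) give
$$\operatorname{tr}C=\sum_k\mu_kv_C(k)\le\sqrt D\,\|C\|_2+\Big(\sum_{k>D}\mu_k\Big)^{1/2}\|v_C\|_2\lesssim\frac{\sqrt D}{n\sqrt s}.$$
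Conversely, take $C=\theta\sum_{k\le D}\phi_k\otimes\phi_k$ with $\theta=\varepsilon/(n\sqrt{sD})$. Since $\sum_{k\le D}\mu_k^{-1}\lesssim nD$, we have $\theta\sum_{k\le D}\mu_k^{-1}\lesssim\varepsilon$ and $\mathcal I(C)\lesssim\varepsilon^2$. So $C$ is feasible for a small constant $\varepsilon$, and Theorem 4.2 gives
$$\eta_{n,s}^2\asymp n^{1/(4m)-1}s^{-1/2}.$$
This is of smaller order than the rate in Section 5.1 when $n\to\infty$ and $s/n^{1/(2m)}\to\infty$, although the eigenvalues have the same order.

## APPENDIX A: PROPERTIES OF THE KERNELS

Throughout the appendices we take $\sigma=1$, by rescaling.

### A.1. Proof of Proposition 2.1.

Take a norm-minimizing representation $f=g+z\beta$. Write $f=\widetilde g+(z-\mathbb EZ)\beta$ with $\widetilde g=g+(\mathbb EZ)\beta$, so that
$$\int f^2\,d\mathbb P_U=\|\widetilde g\|_2^2+\operatorname{Var}(Z)\|\beta\|_2^2.$$
By (2.2), $\|\widetilde g\|_{\sup}^2\lesssim\kappa(\lambda)\|f\|_\lambda^2$. If $\operatorname{Var}(Z)>0$, the same bound holds for $\beta$; otherwise $f=\widetilde g$. Hence $\|f\|_{\sup}^2\lesssim\kappa(\lambda)\|f\|_\lambda^2$, and the Riesz theorem completes the proof. □

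### A.2. Proof of Proposition 3.4.

Through $C(x,x')=\langle K_x,CK_{x'}\rangle_{\mathcal H}$, the set $\mathcal C$ is identified with the positive operators on $\mathcal H$ whose operator trace is at most $R^2$. This set is convex, bounded and closed in the Hilbert–Schmidt norm, hence weakly compact. Since $|C(x,x')|\le c_b\|C\|_{\rm HS}$, the functional $\operatorname{tr}$ is continuous and linear, and $\mathcal I$ is continuous and convex. So the maximum is attained. Small multiples of $\phi_1\otimes\phi_1$ are feasible, so $t(u)>0$.

For $C\in\mathcal C$, put $\theta_k=\langle\phi_k,C\phi_k\rangle_2$. By (2.1) and Bessel's inequality,
$$\sum_k\theta_k=\operatorname{tr}C,\qquad\sum_k\theta_k/\mu_k\le R^2,\qquad\sum_k\theta_k^2\le\|C\|_2^2.$$
Thus, for every integer $D\ge0$,

$$\operatorname{tr}C\le\sqrt D\,\|C\|_2+R^2\mu_{D+1}.\tag{A.1}$$

If $n\ge2$, then $\|C_u\|_2\lesssim(n^2s)^{-1/2}$. Using $\mu_{D+1}\le c_b/D$ with $D=\lceil(n^2s)^{1/3}\rceil$ gives $t(u)\lesssim(n^2s)^{-1/3}$. If $n=1$, then (3.2) gives $t(u)\lesssim s^{-1/2}$, which is stronger.

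Now let $t(u)<R^2\mu_1$. Suppose some $C\in\mathcal C$ had $\operatorname{tr}C\ge t(u)$ and $\mathcal I(C)<u^2$. Moving slightly from $C$ toward $R^2\mu_1\phi_1\otimes\phi_1$ would give a feasible kernel of trace above $t(u)$, which is impossible. So $C_u$ minimizes $\mathcal I$ on the convex set $\{C\in\mathcal C:\operatorname{tr}C\ge t(u)\}$, and the minimum is $u^2$. The derivative of $\mathcal I$ at $C_u$ along the segment toward $t(u)C/\operatorname{tr}C$ is nonnegative, and this is (3.4). □

### A.3. Proof of Proposition 3.5.

Let $S=\sum_i\omega(U_i)Y_iK^\lambda_{U_i}$ and $\Delta=\|S-\mathbb ES\|_\lambda$. We have $\mathbb E(Y_i^2\mid U_i)\lesssim1$ and $N\mathbb E\omega(U)^2\lesssim1$. Independence and Proposition 2.1 therefore give $\mathbb E\Delta^2\lesssim\kappa_N$.

Since $\sum_j\delta_j=0$, we have $\langle\mathbb ES,f\rangle_\lambda=N\int\omega f_0f\,d\mathbb P_U$. Comparing the criterion (3.5) at $\widehat f$ and at $f_0$ yields
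$$N\int\omega h^2\,d\mathbb P_U\le2\Delta\|h\|_\lambda.$$
Because $N\omega\ge\lambda^{-1}$, it follows that $\|h\|_\lambda^2\le8B^2+2\Delta\|h\|_\lambda$, and so $\|h\|_\lambda\le3B+2\Delta$. This proves the first and third claims. The second follows from Proposition 2.1. □

### A.4. Proof of Corollary 4.4.

By Theorem 4.2 it suffices to evaluate $t(1)$. Let $D$ be the largest index in $\{1,\dots,n\}$ with $R^2\mu_D\ge\sqrt D/(n\sqrt s)$, and let $D=0$ if there is none. If $D<n$, both terms of (A.1) for the maximizer are at most a constant times the right side of (4.3). If $D=n$, the right side equals $N^{-1/2}$, and (3.2) gives $t(1)\lesssim N^{-1/2}$.

Conversely, take any $D\le n$ with $\mu_D>0$, and let $C=(\theta/D)\sum_{k\le D}\phi_k\otimes\phi_k$. This kernel has trace $\theta$, and it belongs to $\mathcal C$ if $\theta\le R^2\mu_D$. Also $\|C\|_2^2=\theta^2/D$ and $\mathbb Ev_C(X)^2\le c_\phi\theta^2$, so $\mathcal I(C)\lesssim sn^2\theta^2/D$. This gives the lower bound. □

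## APPENDIX B: EXPANSION AND ASYMPTOTIC NORMALITY

In this appendix $C=C_u$ and $t=t(u)$, and we assume $t<R^2\mu_1$. Under Assumption 3.3 this holds for large $s$, because $t\to0$. With $\lambda=N^{-1/2}$, put
$$G_{il}=Z_iZ_lC(X_i,X_l),\qquad w_i=w(U_i),\qquad d_i=Z_i\delta_{j(i)}(X_i),\qquad k_i=K^\lambda_{U_i}.$$
Write $\mathbb EG^2=\sigma_z^4\|C\|_2^2$ for the second moment of $G_{il}$ when $i\ne l$. From $\mathcal I(C)=u^2$ we obtain

$$N(n-1)\mathbb EG^2\lesssim1,\qquad N\mathbb Ew_1^2\lesssim1,\qquad(n-1)\|C\|_2\lesssim s^{-1/2}.\tag{B.1}$$

A direct computation using $\sum_j\delta_j=0$ gives

$$\sum_{l\ne i}\pi_{il}=0,\qquad\sum_{l\ne i}\pi_{il}^2\le n-1,\qquad\sum_{l\ne i}\pi_{il}\delta_{j(l)}=(n-1)\delta_{j(i)}.\tag{B.2}$$

### B.1. A Variance Bound.

Let $\psi_i$ and $\chi_i$ be functions of $(U_i,\epsilon_i)$ with values in separable Hilbert spaces. Define
$$Q(\psi,\chi)=\sum_{i\ne l}\pi_{il}G_{il}\,\psi_i\otimes\chi_l+\sum_iw_i\,\psi_i\otimes\chi_i,$$
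$$\Lambda_i^\psi(x)=\sum_{l\ne i}\pi_{il}\,\mathbb E[C(x,X_l)Z_l\psi_l],\qquad\ell(\psi)=\sum_i\mathbb E\|\Lambda_i^\psi(X_i)\|^2.$$

**Lemma B.1.** Suppose that $\mathbb E(\|\psi_i\|^4\mid U_i)^{1/2}\le p_{j(i)}(X_i)$ and $\mathbb E(\|\chi_i\|^4\mid U_i)^{1/2}\le q$. Put $\bar p=\sup_xs^{-1}\sum_jp_j(x)$ and $p^*=\sup_{j,x}p_j(x)$. Then
$$\mathbb E\|Q(\psi,\chi)-\mathbb EQ(\psi,\chi)\|^2\lesssim\bar pq+p^*\ell(\chi)+q\,\ell(\psi).$$

PROOF. The diagonal sum has independent terms, so its variance is at most $N\bar pq\,\mathbb Ew_1^2\lesssim\bar pq$.

Apply the Hoeffding decomposition to each off-diagonal term. The degenerate parts belonging to different unordered pairs are orthogonal, and each has second moment at most that of the original term. By (B.1) and (B.2), their sum has second moment at most
$$2\sum_{i\ne l}\pi_{il}^2\,q\,\mathbb E[G_{il}^2p_{j(i)}(X_i)]\le2N(n-1)\bar pq\,\mathbb EG^2\lesssim\bar pq.$$
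The two linear parts are the centered versions of $\sum_iZ_i\psi_i\otimes\Lambda_i^\chi(X_i)$ and $\sum_iZ_i\Lambda_i^\psi(X_i)\otimes\chi_i$. These are sums of independent terms, with variances $\lesssim p^*\ell(\chi)$ and $\lesssim q\,\ell(\psi)$. □

### B.2. Expansion of the Statistic.

Define
$$M=\mathcal I(C,C_\beta),\qquad\bar v_\beta=\bar v_{C_\beta},\qquad T_0=\tfrac12\Big\{Q(\epsilon,\epsilon)-\tau^2\sum_iw_i\Big\}.$$

**Lemma B.2.** Suppose that Assumptions 3.1 and 3.2 hold, and that either $H_0$ holds or $\rho^2(\beta)\ge t$. Then $T_0=O_P(1)$ and
$$T=T_0+M+O_P\big(N^{-1/2}+\sqrt{\kappa_N}+\sqrt{\bar v_\beta}+s^{-1/12}\sqrt M\big).$$
In particular, $T=M+O_P(1+\sqrt M)$.

PROOF. We have $\ell(\epsilon)=0$, and $\ell(k)=0$ by the first identity in (B.2). The third identity gives $\Lambda_i^d=(n-1)\sigma_z^2\,C\delta_{j(i)}$. Since $\|C\delta\|_2^2\le\|C\|_2\langle\delta,C\delta\rangle_2$,
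$$\ell(d)\le(n-1)\|C\|_2\cdot sn(n-1)\sigma_z^4\langle C,C_\beta\rangle_2\lesssim s^{-1/2}\big(M+Nt\rho^2(\beta)\big).$$
The last step uses (B.1) and $\mathbb E[w_Cw_{C_\beta}]\ge-\sigma_z^4t\rho^2(\beta)$. By (3.4), $\rho^2(\beta)\le Mt/u^2$. By Proposition 3.4, $s^{-1/2}Nt^2\lesssim(n^2s)^{-1/6}$. Hence

$$\ell(d)\lesssim s^{-1/6}M.\tag{B.3}$$

The residuals are $e_i=\epsilon_i+d_i+\langle h,k_i\rangle_\lambda$, so

$$Q(e,e)=Q(\epsilon,\epsilon)+Q(d,2\epsilon+d)+2\langle Q(\epsilon+d,k),h\rangle_\lambda+\langle Q(k,k),h\otimes h\rangle.\tag{B.4}$$

Lemma B.1, together with (B.2) and (B.3), gives the following.

- $Q(\epsilon,\epsilon)$ has mean zero and bounded variance.
- $Q(d,2\epsilon+d)$ has mean $sn(n-1)\sigma_z^4\langle C,C_\beta\rangle_2+N\mathbb E[w(U)Z^2v_{C_\beta}(X)]=2M$. Its variance is $\lesssim\bar v_\beta+s^{-1/6}M$.
- $Q(\epsilon+d,k)$ has second moment $\lesssim\kappa_N(1+s^{-1/6}M)$. Its mean is zero: the off-diagonal part because $\Lambda_i^k=0$, and the diagonal part because $\sum_j\delta_j=0$.
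- $Q(k,k)$ has mean $N\mathbb E[w_1k_1\otimes k_1]$ and variance $\lesssim\kappa_N^2$.

Cauchy–Schwarz and Proposition 3.5 now bound the last two terms of (B.4), even though $h$ depends on the data. The third term is $O_P(\sqrt{\kappa_N}+s^{-1/12}\sqrt M)$. The fourth equals $N\int wh^2\,d\mathbb P_U+O_P(\kappa_N)=O_P(\sqrt{\kappa_N})$.

Finally, $2T=Q(e,e)-\widehat\tau^2\sum_iw_i$, and $\sum_iw_i=O_P(1)$. Since $N^{-1}\sum_i\mathbb Ed_i^2\lesssim\bar v_\beta$ and $\|h\|_{\sup}=O_P(\sqrt{\kappa_N})$,
$$\widehat\tau^2-\tau^2=O_P(N^{-1/2}+\sqrt{\bar v_\beta}+\sqrt{\kappa_N}).$$
Collecting terms proves the lemma. □

### B.3. Normality of the Leading Term.

Let $A_j$ be the $n\times n$ matrix $(G_{il})_{i,l\in I_j}-\sigma_z^2t\,\mathbf I$, whose diagonal entries are the $w_i$. With $\boldsymbol\epsilon_j=(\epsilon_i)_{i\in I_j}$, put
$$S_j=\tfrac12\big(\boldsymbol\epsilon_j^TA_j\boldsymbol\epsilon_j-\tau^2\operatorname{tr}A_j\big).$$
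By (3.1), $s\,\mathbb E\|A_1\|_F^2=2\mathcal I(C)$. Let $V$ be (4.2) with $(\tau,\nu)$ in place of $(\widehat\tau,\widehat\nu)$. Then $V=s\operatorname{Var}(S_1)$.

**Lemma B.3.** Under Assumptions 3.1–3.3, uniformly over $\mathcal E$, we have $V\asymp1$, $s\,\mathbb E\|A_1\|_F^4\to0$ and $s\,\mathbb ES_1^4\to0$. Both $\sum_jS_j/\sqrt V$ and $T_0/\sqrt V$ converge weakly to $N(0,1)$. Moreover, $\widehat V=O_P(1)$, and $\widehat V-V=o_P(1)$ whenever $\bar v_\beta\to0$.

PROOF. Taking $\lambda=t$ in (2.3) shows that $\bar v_C\to0$. Within one sub-population,
$$\|A_1\|_F^2=\sum_iw_i^2+\sum_{i\ne l}G_{il}^2,\qquad|w_i|+|G_{il}|\lesssim\bar v_C.$$
The map $(a_k)\mapsto\sum_ka_kf_k$ from $\ell^2$ to $L^2(\mathbb P)$ has squared norm $\|C\|_{\rm op}\le\|C\|_2$. Applying this with $a_k=f_k(x)$ gives $\|C(x,\cdot)\|_2^2\le\|C\|_2\,\bar v_C$. Thus, for distinct $i,l,l'$,
$$\mathbb E[G_{il}^2G_{il'}^2]\lesssim\|C\|_2\,\bar v_C\,\mathbb EG^2.$$
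Disjoint pairs are independent, so (B.1) yields
$$\operatorname{Var}\|A_1\|_F^2\lesssim\bar v_C^2\,n\,\mathbb Ew_1^2+\big(\bar v_C^2+(n-1)\|C\|_2\bar v_C\big)\,n(n-1)\,\mathbb EG^2=o(1/s).$$
Since $\mathbb E\|A_1\|_F^2=2u^2/s$, we conclude that $s\,\mathbb E\|A_1\|_F^4\to0$.

Whittle (1960) shows that $\mathbb E(\boldsymbol\epsilon^TA\boldsymbol\epsilon-\tau^2\operatorname{tr}A)^4\le c\,\mathbb E\epsilon^8\,\|A\|_F^4$ for a fixed matrix $A$ and i.i.d. centered entries, where $c$ is absolute. Applying this conditionally on the design gives $s\,\mathbb ES_1^4\to0$.

Hölder's inequality gives $\nu\le\mathbb E\epsilon^4\le\tau^{4/3}(\mathbb E\epsilon^8)^{1/3}$. So $\tau\gtrsim1$ and $V\asymp1$, and Lyapunov's theorem applies to $\sum_jS_j$. The difference
$$T_0-\sum_jS_j=\tfrac12\sum_{i\ne l}\big(\pi_{il}-\mathbb 1\{j(i)=j(l)\}\big)G_{il}\epsilon_i\epsilon_l$$
has second moment $\lesssim s^{-1}N(n-1)\mathbb EG^2\lesssim s^{-1}$. This gives the limit of $T_0$.

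Lastly, $N^{-1}\sum_i(e_i-\epsilon_i)^4=O_P(\bar v_\beta+\kappa_N)$, and the first four empirical moments of the $\epsilon_i$ are uniformly consistent. The claims about $\widehat V$ follow from Minkowski's inequality. □

### B.4. Proof of Theorem 4.1.

Under $H_0$ we have $M=\bar v_\beta=0$, and Assumption 3.3 gives $\kappa_N\to0$. Lemmas B.2 and B.3 give the limit along every sequence of null parameters and noise laws. This proves uniform convergence. □

## APPENDIX C: PROOFS OF MINIMAX OPTIMALITY

### C.1. A Likelihood Expansion.

Our priors use random signs, which keep the coefficient functions inside their ball. The next lemma shows that such a prior carries, to leading order, only the information in its covariance. Write $H^2=\int(\sqrt p-\sqrt q)^2$ for the squared Hellinger distance.

**Lemma C.1.** Let $b_k\in\mathbb R^n$ satisfy $\sum_k|b_k|^2<\infty$, and let $\theta=\sum_k\xi_kb_k$ with independent uniform signs $\xi_k$. For $0\le a\le1/2$, put $G=\sum_kb_kb_k^T$ and $A=G-a\mathbf I$. Consider the divergences of the mixture $\mathbb E_\theta N(\theta,(1-a)\mathbf I)$ from $N(0,\mathbf I)$. There are absolute constants $c_0,c_1>0$ such that

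$$\chi^2\le\tfrac12\|A\|_F^2+c_1\big(\|A\|_F^4+n^2a^4\big)\quad\text{if }\|A\|_F^2+na^2\le c_0,\tag{C.1}$$

$$H^2\le c_1\big(\|A\|_F^2+n^2a^4\big)\quad\text{in all cases}.\tag{C.2}$$

PROOF. Put $r^2=\|G\|_F^2+na^2\le3(\|A\|_F^2+na^2)$, which is small under the condition in (C.1). Let $\theta'$ be an independent copy of $\theta$. Gaussian integration gives
$$1+\chi^2=(1-a^2)^{-n/2}\,\mathbb E\exp\Big\{\frac{W_1+W_2-a\operatorname{tr}G}{1-a^2}\Big\},$$
where
$$W_1=\langle\theta,\theta'\rangle,\qquad W_2=-\tfrac a2\big(|\theta|^2+|\theta'|^2-2\operatorname{tr}G\big).$$
Both are centered polynomials of degree two in the signs, and
$$\mathbb EW_1^2=\|G\|_F^2,\qquad\mathbb EW_2^2\le a^2\|G\|_F^2\le r^4,\qquad\mathbb EW_1W_2=\mathbb EW_1^3=0.$$
The last two identities follow by replacing $\theta$ with $-\theta$.

Bonami's inequality states that $\|W\|_{L^p}\le(p-1)\|W\|_{L^2}$ for $p\ge2$ and every polynomial $W$ of degree two in independent signs (O'Donnell, 2014, Theorem 9.21). It extends to infinite series by Fatou's lemma. For $W=(W_1+W_2)/(1-a^2)$ we therefore have
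$$\mathbb EW^2=\|G\|_F^2+O(r^4),\qquad\mathbb EW^3=O(r^4),\qquad\sum_{p\ge4}\frac{\mathbb E|W|^p}{p!}\le\sum_{p\ge4}(2er)^p=O(r^4).$$
Also $a^2\le r^2$ and $a\operatorname{tr}G\le r^2$. Consequently,
$$\log(1+\chi^2)=\tfrac12na^2-a\operatorname{tr}G+\tfrac12\|G\|_F^2+O(r^4)=\tfrac12\|A\|_F^2+O(r^4).$$
This proves (C.1). Inequality (C.2) follows from $H^2\le\chi^2$ when the condition in (C.1) holds, and from $H^2\le2$ otherwise. □

We now construct the prior. Every $C\in\mathcal C$ has a representation $\sum_kf_k\otimes f_k$ in which the $f_k$ are orthogonal in $\mathcal H$, and another in which they are orthogonal in $L^2(\mathbb P)$. To obtain either one, diagonalize the corresponding Gram operator on $\ell^2$. This changes neither $C$ nor $\sum_k\|f_k\|_{\mathcal H}^2$.

Using the first representation, let $\Pi_C$ be the prior
$$g=0,\qquad\beta_j=\sum_k\xi_{jk}f_k,\qquad\epsilon\sim N(0,1-a),\quad a=\sigma_z^2\operatorname{tr}C,$$
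with independent signs $\xi_{jk}$. Every draw has $\|\beta_j\|_{\mathcal H}\le R$ and so satisfies Assumption 3.2. The noise law belongs to $\mathcal E$ if $a\le1/2$.

Under $\Pi_C$, the variables $\|\beta_j\|_2^2$ are i.i.d., with mean $\operatorname{tr}C$ and variance at most $2(\operatorname{tr}C)^2$. Also $\mathbb E\|\bar\beta\|_2^2=\operatorname{tr}C/s$. Therefore

$$\mathbb E|\rho^2(\beta)-\operatorname{tr}C|\le3s^{-1/2}\operatorname{tr}C.\tag{C.3}$$

Let $P_0$ be the null law with $g=\beta_j=0$ and $N(0,1)$ noise. The sub-populations are independent under both $P_0$ and the mixture. Given the design, Lemma C.1 applies to the $j$-th one with $b_k=(Z_if_k(X_i))_{i\in I_j}$. The resulting matrix satisfies

$$s\,\mathbb E\|A\|_F^2=2\mathcal I(C).\tag{C.4}$$

### C.2. Proof of Theorem 4.2.

Take $u=1$ and $t=t(1)$.

*Upper bound.* If $t=R^2\mu_1$, no parameter has $\rho^2(\beta)>t$, and there is nothing to prove. Otherwise, Lemma B.2 gives a constant $c$ such that $|T-M|\le c(1+\sqrt M)$ with probability at least $1-(\alpha\wedge\gamma)$. Reject when $T>c$. Under $H_0$ we have $M=0$, so the level is at most $\alpha$.

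Choose $L\ge1$ such that $x-c(1+\sqrt x)>c$ for all $x\ge L$. If $\rho^2(\beta)>Lt$, then (3.4) gives $M\ge L$, and the power is at least $1-\gamma$. Hence $\eta_{n,s}^2\le Lt$.

*Lower bound.* For any prior, the minimal power of a level-$\alpha$ test over an alternative set is at most

$$\alpha+\operatorname{TV}(\text{mixture},P_0)+\text{prior probability of lying outside that set}.\tag{C.5}$$

Fix $s_0$ with $6/\sqrt{s_0}<(1-\alpha-\gamma)/2$. Let $C=\varepsilon C_1$, where $\varepsilon$ is a small constant. Proposition 3.4 gives $t\lesssim1$, $nt^2\lesssim1$ and $sn^2t^4\lesssim1$.

For $s\ge s_0$, use $\Pi_C$. We have $a\le1/2$ for small $\varepsilon$. The design has the same law under both hypotheses, and $H^2$ is subadditive over products. So (C.2) and (C.4) give
$$\operatorname{TV}^2\le H^2\lesssim\mathcal I(C)+sn^2a^4\lesssim\varepsilon^2.$$
By (C.3), the event $\rho^2(\beta)\le\varepsilon t/2$ has prior probability at most $6/\sqrt s$. For small $\varepsilon$, (C.5) is below $1-\gamma$, and so $\eta_{n,s}^2\ge\varepsilon t/2$.

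For $s<s_0$, use the $L^2$-orthogonal representation of $C$. Put $\beta_1=\sum_k\xi_kf_k$, set all other functions to zero, and keep $N(0,1)$ noise. The series converges in $\mathcal H$ almost surely, and $\|\beta_1\|_{\mathcal H}\le R$ with probability at least $1-\varepsilon$, by Markov's inequality. Moreover,
$$\rho^2(\beta)=\frac{s-1}{s^2}\,\varepsilon t>\frac{\varepsilon t}{2s_0}.$$
Inequality (C.2) with $a=0$ gives
$$H^2\lesssim\mathbb E\|G\|_F^2=2\mathcal I(C)/s+n\sigma_z^4\varepsilon^2t^2\lesssim\varepsilon^2.$$
Again (C.5) is below $1-\gamma$ for small $\varepsilon$, and so $\eta_{n,s}^2\ge\varepsilon t/(2s_0)$. □

### C.3. Proof of Theorem 4.3.

Let $u=z_\alpha+z_\gamma>0$ and $t=t(u)$.

*Upper bound.* The conditions on $\mathcal E$ give $V\le u^2$. Fix $L\ge1$ and $z\in\mathbb R$. Take any sequence of noise laws and parameters with $\rho^2(\beta)\ge Lt$, so that $M\ge Lu^2$. Passing to a subsequence, we may assume that $M$ tends to infinity or stays bounded.

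In the first case, Lemmas B.2 and B.3 show that the probability of $T>z\widehat V^{1/2}$ tends to one. In the second case, (3.4) gives $\rho^2(\beta)=O(t)$, and (2.3) with $\lambda=t$ gives $\bar v_\beta\to0$. The same lemmas then yield
$$T/\widehat V^{1/2}=T_0/\sqrt V+M/\sqrt V+o_P(1),\qquad M/\sqrt V\ge Lu.$$
So the test $T>z\widehat V^{1/2}$ has power at least $\Phi(Lu-z)-o(1)$, uniformly.

Taking $L=1$ and $z=z_\alpha$, and using Theorem 4.1, proves the last claim of the theorem. Taking $L=1+\varepsilon$ and $z=z_\alpha+\varepsilon u/2$ gives, for large $s$, a test with level below $\alpha$ and power above $1-\gamma$. Hence $\limsup\eta_{n,s}^2/t\le1$.

*Lower bound.* Fix $0<\varepsilon<1/2$. Use $\Pi_C$ with $C=(1-\varepsilon)C_u$, and put $u_0=(1-\varepsilon)u$. Let $A_j$ and $S_j$ be defined as in Appendix B.3 for this $C$, under $P_0$; they are simply rescaled by $1-\varepsilon$. By Proposition 3.4 and Lemma B.3,

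$$sn^2a^4\to0,\qquad s\,\mathbb E\|A_1\|_F^4\to0,\qquad s\,\mathbb E_0S_1^4\to0,\qquad\sum_jS_j\rightsquigarrow N(0,u_0^2).\tag{C.6}$$

Let $L_j$ be the likelihood ratio of the $j$-th sub-population. Given the design, its responses have mean zero and covariance $\mathbf I+A_j$ under the mixture. Conditionally on the design, therefore,
$$\mathbb E_0[(L_j-1)S_j]=\tfrac12\|A_j\|_F^2=\mathbb E_0S_j^2,$$
and hence
$$\mathbb E_0(L_j-1-S_j)^2=\chi^2-\tfrac12\|A_j\|_F^2.$$

Let $E_j=\{\|A_j\|_F^2+na^2\le c_0\}$ and $r_j=(L_j-1-S_j)\mathbb 1_{E_j}$. By (C.6) and Markov's inequality, all the $E_j$ occur with probability tending to one. The $r_j$ are independent and centered, and (C.1) gives $\sum_j\mathbb E_0r_j^2\to0$. So $\sum_jr_j$ and $\sum_jr_j^2$ are $o_P(1)$. Also, (C.6) and $s\,\mathbb E_0S_1^2=u_0^2$ give $\max_j|S_j|=o_P(1)$ and $\sum_jS_j^2=u_0^2+o_P(1)$. Expanding $\log(1+S_j+r_j)$, we find that $\mathcal L=\prod_jL_j$ satisfies
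$$\log\mathcal L=\sum_jS_j-u_0^2/2+o_P(1)\rightsquigarrow N(-u_0^2/2,u_0^2).$$

For any level-$\alpha$ test $\varphi$ and any $y>0$,
$$\mathbb E_0[\mathcal L\varphi]\le y\alpha+1-\mathbb E_0(\mathcal L\wedge y).$$
With $\log y=u_0z_\alpha-u_0^2/2$, the right side tends to $\Phi(u_0-z_\alpha)<1-\gamma$. By (C.3), $\rho^2(\beta)>(1-2\varepsilon)t$ with prior probability tending to one. Thus $\eta_{n,s}^2\ge(1-2\varepsilon)t$ for large $s$. Letting $\varepsilon\to0$ completes the proof. □

### C.4. Proof of the Claim in Remark 4.6.

The class of Lu et al. (2016) requires $g$ and each consecutive difference to satisfy $\|f\|_{\mathcal H}^2\le\zeta$ and $\operatorname{Var}(f(X)^2)\le\zeta\|f\|_2^4$. Work in the setting of Section 5.1, with $g=0$, $N(0,1)$ noise, $s\to\infty$ and $s\le n^{4m-1}$. This includes their range of $s$.

Choose a nonzero smooth function $\psi$ supported in $(0,1)$ with $\int\psi^4\le(1+\zeta)(\int\psi^2)^2$. Put $D=\lceil(n^2s)^{1/(4m+1)}\rceil\le n$. Let $\beta_j=0$ for even $j$, and for odd $j$ let
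$$\beta_j(x)=\varepsilon D^{-m}\sum_{k=1}^D\xi_{jk}\,\psi(Dx-k+1).$$
For small $\varepsilon$, every draw lies in their class. Their norm dominates $\sigma_z\|\cdot\|_2$, so
$$\Delta_s^*\gtrsim\varepsilon^2sD^{-2m}\asymp\varepsilon^2\,s^{1/(4m+1)}\,(s/n^2)^{2m/(4m+1)}.$$
On the other hand, (C.2) with $a=0$ gives
$$H^2\lesssim s\,\varepsilon^4D^{-4m}(n+n^2/D)\lesssim\varepsilon^4.$$
Hence every level-$\alpha$ test has minimal power at most $\alpha+O(\varepsilon^2)$, although $\Delta_s^*$ exceeds the displayed rate by a diverging factor. □
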